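\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{introtheo}{Theorem}
\renewcommand{\theintrotheo}{\Alph{introtheo}}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Spec}{Spec}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\eps{\varepsilon}

\begin{document}

\title[Complements on toric Fano varieties]
{Complements on toric Fano varieties and an integral Hahn--Banach theorem}
\author{Claude}
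\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a canonical Fano polytope of dimension $d$. We prove that the
lattice points of $m\Delta^*$ surround the origin for some $m=O(d\log^6 d)$,
and that $m>d/8$ can be necessary. More generally, if the minimal log
discrepancy of a toric Fano contraction is at least $\eps$, then for every $m$
there is an $m$-complement with minimal log discrepancy at least
$\eps-O(d\log^9 d)/m$. This is an effective toric form of Shokurov's conjecture
on bounded klt complements, optimal up to powers of $\log d$. If no loss of
discrepancy is allowed, then $m$ may have to be doubly exponential in $d$.
The main tool is a Hahn--Banach theorem for integral linear forms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $N$ be a lattice of rank $d$ with dual lattice $M$. We regard the elements
of $M_\R$ as linear forms on $N_\R$. A $d$-dimensional lattice polytope
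$\Delta\subseteq N_\R$ is \emph{canonical Fano} if $\Int\Delta\cap N=\{0\}$.
The cones over its faces define a toric Fano variety $X_\Delta$ with canonical
singularities. Put
\[
\Delta^*:=\{y\in M_\R\mid y(x)\ge-1\ \ \forall x\in\Delta\},\qquad
[m\Delta^*]:=\conv(m\Delta^*\cap M).
\]
The lattice points of $m\Delta^*$ index a basis of the sections of
$-mK_{X_\Delta}$.

The polytope $\Delta$ is \emph{almost pseudoreflexive} if
$0\in\Int[\Delta^*]$. By \cite[Theorem 2.23]{Bat18}, this happens exactly when
a general hypersurface with Newton polytope $\Delta$ has a Calabi--Yau model.
Batyrev and Schaller \cite{BS18} used these models to prove a combinatorial
identity for the number $24$ in dimension three. They needed a second argument
for the $9{,}089$ polytopes in Kasprzyk's list \cite{Kas10} which are not almost
pseudoreflexive.

How far can a canonical Fano polytope be from having this property? A natural
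measure is the \emph{complement index}
\[
m(\Delta):=\min\{m\in\Z_{>0}\mid 0\in\Int[m\Delta^*]\}.
\]
The volume of $\Delta$, the volume of $\Delta^*$ and their asymmetry about the
origin can all be doubly exponential in $d$ \cite{ZPW82,LZ91}. We show that
$m(\Delta)$ behaves quite differently. Throughout the paper,
\[
\alpha_d:=12\,d\,\kappa^2=O(d\log^6(2d)),\qquad
\beta_d:=200\,d\,\kappa^3=O(d\log^9(2d)),
\]
where $\kappa=\kappa(d)=O(\log^3(2d))$ is the constant of Reis and Rothvoss
recalled in Theorem \ref{RR}.

\begin{introtheo}\label{thA}
Every $d$-dimensional canonical Fano polytope satisfies
$m(\Delta)\le\lceil\alpha_d\rceil$. For every sufficiently large $d$, there is
one with $m(\Delta)>d/8$.
\end{introtheo}

This is a special case of a statement about complements in the sense of Shokurov
\cite{Sho00}. We work over $\C$. Let $X$ be the toric variety of a fan $\Sigma$
whose support $|\Sigma|$ is a convex cone of dimension $d$. Then $X$ is proper
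over $Z:=\Spec\C[|\Sigma|^\vee\cap M]$, and $Z$ has a unique torus fixed point
$o$. The two extreme cases are complete varieties ($Z=\{o\}$) and singularities
($X=Z$).

Let $B$ be an invariant divisor with coefficients in $[0,1]$ such that $K_X+B$
is $\R$-Cartier. An \emph{$m$-complement} of $(X,B)$ is a $\Q$-divisor $B^+\ge B$
such that $(X,B^+)$ is log canonical and $m(K_X+B^+)$ is a principal divisor. We
write $\mld$ for the infimum of the log discrepancies of all prime divisors over
$X$, exceptional or not. We write $\mld_o$ for the infimum over those divisors
whose centre lies above $o$.

The full toric boundary is always a $1$-complement, but its minimal log
discrepancy is zero. Shokurov conjectured, for arbitrary Fano contractions, that
a positive lower bound on log discrepancies can be retained by a complement of
bounded index. Our main result is the following.

\begin{introtheo}\label{thB}
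Assume that $-(K_X+B)$ is nef over $Z$. For every $m\ge1$ there is an
$m$-complement $B^+$ of $(X,B)$ with the following properties for all $\eps>0$.
\begin{enumerate}
\item If $\mld_o(X,B)\ge\eps$, then
\[
\mld_o(X,B^+)\ \ge\ \eps-\frac{\beta_d}{m}.
\]
If moreover $m\ge\alpha_d/\eps$, then $\mld_o(X,B^+)\ge1/m$.
\item The same holds with $\mld$ in place of $\mld_o$.
\end{enumerate}
\end{introtheo}

Thus an $\eps$-lc toric Fano variety has a klt $m$-complement for every
$m\ge\alpha_d/\eps$, and a $(1-\delta)\eps$-lc one for every
$m\ge\beta_d/(\delta\eps)$. No arithmetic condition on the coefficients of $B$
is needed.

We deduce Theorem \ref{thB} from a result in the geometry of numbers. A
\emph{convex body} is a compact convex set with nonempty interior. We write
$h_\Delta(u):=\sup_{x\in\Delta}u(x)$. If $\nu\notin\Int\Delta$ and the ray
through $\nu$ meets $\Int\Delta$, then the Hahn--Banach theorem separates $\nu$
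from $\Delta$ by a real linear form. We show that an integral form of any
prescribed size does almost as well, provided that $\Delta$ has no nonzero
interior lattice point.

\begin{introtheo}\label{thC}
Let $\Delta\subseteq N_\R$ be a convex body with $0\in\Delta$ and
$\Int\Delta\cap N\subseteq\{0\}$. Let $\nu\in N\setminus\{0\}$ be such that
$\R_{>0}\nu$ meets $\Int\Delta$.
\begin{enumerate}
\item There is $u\in M$ with $h_\Delta(u)\le\alpha_d$ and $u(\nu)\ge1$.
\item For every real $\lambda\ge0$ there is $u\in M$ with
\[
h_\Delta(u)\le\lambda\qquad\text{and}\qquad u(\nu)\ge\lambda-\beta_d .
\]
\end{enumerate}
\end{introtheo}

The error $\beta_d$ is independent of $\Delta$, $\nu$ and $\lambda$. The last
theorem shows that there is little room for improvement in Theorem \ref{thB}.

\begin{introtheo}\label{thD}
\leavevmode
\begin{enumerate}
\item There is $d_0$ such that, for all $d\ge d_0$ and $0<\eps\le1$, some
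$\eps$-lc toric Fano variety of dimension $d$ has no klt $m$-complement with
$m\le d/(8\eps)$. For $\eps=1$ it can be chosen terminal.
\item For every $d\ge3$ there are a canonical toric Fano variety $X$ of
dimension $d$ and an integer $t\ge2^{2^{d-3}}$ with the following property. If
$B^+$ is an $m$-complement of $X$ and $(X,B^+)$ is canonical, then $t$ divides
$m$.
\end{enumerate}
\end{introtheo}

So the optimal bound for the index of klt complements on $\eps$-lc toric Fano
varieties is $d^{1+o(1)}/\eps$, uniformly in $\eps$. We do not know whether the
logarithmic factors can be removed.

\smallskip
The qualitative theory is well developed. Bounded log canonical complements
exist by a theorem of Birkar \cite{Bir19}. For projective $\eps$-lc Fano
varieties without boundary, bounded klt complements follow from the boundedness
of the varieties themselves, due to Borisov and Borisov \cite{BB92} in the toric
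case and to Birkar \cite{Bir21} in general. Shokurov's conjecture was treated
for surfaces in \cite{Bir04,CH21}, and for toric Fano fibrations by Ambro
\cite{Amb22}, whose work is the closest to ours. The recent preprint
\cite{OAI26} proves the existence of bounded klt complements for arbitrary
$\eps$-lc Fano contractions. What is new here is the size of the index. To our
knowledge, no bound polynomial in $d$ and $1/\eps$ was known, even for canonical
toric Fano varieties.

Our proof cuts $\Delta$ along directions in which it is thin. This strategy is
classical in the geometry of numbers \cite{KL88}, and related inductions on the
dimension occur in the study of toric fibrations \cite{BC21}. The thin
directions are supplied by the subspace flatness theorem of Reis and Rothvoss
\cite{RR23}. We organise the induction so that its errors add instead of
multiplying, and so that a step which removes $k$ dimensions costs only $k$ times
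a power of $\log d$.

\subsection*{Organisation of the paper.}
Section \ref{sec1} recalls the results that we quote and uses them to round real
linear forms to integral ones. Section \ref{sec2} proves Theorem \ref{thC}, and
Section \ref{sec3} proves Theorem \ref{thB}. Section \ref{sec4} contains the
examples for Theorem \ref{thD} and the proof of Theorem \ref{thA}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covering radii and rounding of linear forms}\label{sec1}

All volumes are taken with respect to the relevant lattice, so that a
fundamental domain has volume one.

\begin{dfn}
Let $L$ be a lattice and $K\subseteq L_\R$ a convex body. The \emph{covering
radius} $\mu(K)$ is the least $t\ge0$ with $tK+L=L_\R$. A \emph{lattice
projection of rank $k$} is a surjection of $L$ onto a lattice of rank $k$,
extended linearly to $L_\R$. The \emph{width} of $K$ with respect to a linear
form $e$ is $w_K(e):=\max_Ke-\min_Ke=h_{K-K}(e)$.
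\end{dfn}

\begin{theo}[\cite{RR23}]\label{RR}
There is a number $\kappa=\kappa(d)\ge1$ with $\kappa=O(\log^3(2d))$ such that
the following holds. For every lattice $L$ of rank between $1$ and $d$ and every
convex body $K\subseteq L_\R$, there is a lattice projection $\varphi$ of some
rank $k\ge1$ with
\[
\mu(K)\le\kappa\cdot\vol(\varphi K)^{-1/k}.
\]
\end{theo}

We also need three volume inequalities. Let $K$ be a convex body of dimension
$k$, and let $F$ be a rational subspace of dimension $j$. Denote by $K/F$ the
image of $K$ in the quotient by $F$. Rogers and Shephard \cite{RS57,RS58} proved
\begin{align}
\vol(K-K)&\le4^k\vol(K),\label{diff}\\
\vol(K\cap F)\cdot\vol(K/F)&\le\binom kj\vol(K).\label{secproj}
\end{align}
If $K=-K$ and $K^*$ is the polar body, then Kuperberg's inequality \cite{Kup08}
gives
\begin{equation}\label{kup}
\vol(K)\cdot\vol(K^*)\ge\pi^k/k!.
\end{equation}

\begin{prop}\label{thin}
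Let $L$ be a lattice of rank between $1$ and $d$, and let $K\subseteq L_\R$ be a
convex body with at most one interior lattice point. Then there is a saturated
sublattice $E\subseteq\Hom(L,\Z)$ of some rank $k\ge1$ such that every class in
$E_\R/E$ has a representative $e$ with
\[
w_K(e)\le3k\kappa^2 .
\]
If $k=1$, then a generator $u_1$ of $E$ satisfies $w_K(u_1)\le4\kappa$.
\end{prop}

\begin{proof}
Let $p,q\in K$ minimise and maximise some nonzero linear form. The bodies
$\frac12(p+K)$ and $\frac12(q+K)$ lie in $K$ and have disjoint interiors. So one
of them has no interior lattice point, and therefore $\mu(K)\ge\frac12$.

Put $R:=8\kappa$. By Theorem \ref{RR} and \eqref{diff}, there is a lattice
projection $\varphi:L\to\bar L$ of some rank $k\ge1$ such that
$D:=\varphi(K-K)$ has volume at most $R^k$. Choose such a projection with $k$
minimal, and put $E:=\Hom(\bar L,\Z)$. Then
$D^*=\{e\in E_\R\mid w_K(e)\le1\}$. If $k=1$, then $2w_K(u_1)=\vol(D)\le R$,
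which is the last assertion.

A lattice projection of $E$ of rank $j\ge1$ is the restriction of linear forms
to a rational subspace $F\subseteq\bar L_\R$ of dimension $j$. It maps $D^*$
onto $(D\cap F)^*$. If $j<k$, then $\vol(D/F)>R^{k-j}$ by the minimality of $k$,
and \eqref{secproj} gives
\[
\vol(D\cap F)\le\binom kjR^j .
\]
This inequality also holds for $j=k$. By \eqref{kup},
\[
\vol\big((D\cap F)^*\big)\ge\frac{\pi^j}{j!\binom kjR^j}
\ge\Big(\frac{\pi}{kR}\Big)^j .
\]
A second application of Theorem \ref{RR} yields
$\mu(D^*)\le\kappa kR/\pi\le3k\kappa^2$.
\end{proof}

At the cost of a factor $2$, one can prescribe the sign of the rounding error at
a given point.

\begin{lem}\label{sign}
Let $E\subseteq M$ be a sublattice, $\|\cdot\|$ a norm on $E_\R$, and
$\nu\in N$. Suppose that every class in $E_\R/E$ has a representative of norm at
most $s$. Then every class has a representative $e$ with $\|e\|\le2s$ and
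$e(\nu)\ge0$.
\end{lem}

\begin{proof}
Let $y$ maximise $y(\nu)$ on the ball $\|y\|\le s$, and choose $e$ in the given
class with $\|e-y\|\le s$. Then $\|e\|\le2s$. Since $y-e$ lies in the ball, we
have $(y-e)(\nu)\le y(\nu)$.
\end{proof}

The next lemma passes from a section of $\Delta$ back to $\Delta$.

\begin{lem}\label{ext}
Let $\Delta\subseteq N_\R$ be a convex body and $E'\subseteq E\subseteq M$
sublattices. Put $N':=N\cap E'^\perp$ and $\Delta':=\Delta\cap N'_\R$, and assume
that $N'_\R$ meets $\Int\Delta$. Let $T\subseteq E_\R$ satisfy $T+E=E_\R$. Then
every $u'\in\Hom(N',\Z)$ has an extension $\tilde u\in M_\R$ with
$h_\Delta(\tilde u)=h_{\Delta'}(u')$, and $\tilde u+e\in M$ for some $e\in T$.
\end{lem}

\begin{proof}
Since $N'_\R$ meets $\Int\Delta$, the real extension $\tilde u$ exists by the
Hahn--Banach theorem; see \cite[Corollary 16.4.1]{Roc70}. Since $N'$ is
saturated, $u'$ also has an extension $u''\in M$. The difference $u''-\tilde u$
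vanishes on $N'$, so it lies in $E'_\R\subseteq E_\R$. Choose $e\in T$ congruent
to it modulo $E$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An integral Hahn--Banach theorem}\label{sec2}

\begin{proof}[Proof of Theorem \ref{thC}]
We keep $\kappa=\kappa(d)$ fixed and argue by induction on the rank $n\le d$ of
$N$. We prove both assertions with $12n\kappa^2$ and $200n\kappa^3$ in place of
$\alpha_d$ and $\beta_d$. Write $h:=h_\Delta$. This function is sublinear, and
$0\le h\le w_\Delta$ because $0\in\Delta$.

The induction will be applied as follows. Let $E'\subseteq M\cap\nu^\perp$ be a
sublattice of rank $k'\ge1$, and define $N'$ and $\Delta'$ as in Lemma
\ref{ext}. The space $N'_\R$ contains $\nu$, so it meets $\Int\Delta$. The
relative interior of $\Delta'$ is therefore $\Int\Delta\cap N'_\R$. Hence
$(\Delta',\nu)$ satisfies the hypotheses of the theorem in the lattice $N'$ of
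rank $n-k'$.

Let $E\subseteq M$ be the sublattice of rank $k$ obtained by applying
Proposition \ref{thin} to $\Delta$. We distinguish three cases.

\smallskip
\emph{Case 1: $E':=E\cap\nu^\perp$ is nonzero.}
Its rank $k'$ is at least $\max(1,k-1)\ge k/2$. Put $s:=12k'\kappa^2$. By Lemma
\ref{sign}, applied to the norm $w_\Delta$, the set
\[
T:=\{e\in E_\R\mid h(e)\le s,\ e(\nu)\ge0\}
\]
satisfies $T+E=E_\R$. So Lemma \ref{ext} turns any $u'\in\Hom(N',\Z)$ into a
form $u=\tilde u+e\in M$ with
\[
h(u)\le h_{\Delta'}(u')+s,\qquad u(\nu)\ge u'(\nu).
\]
Assertion (1) follows by induction. For (2), take $u=0$ if $\lambda<s$, and
otherwise apply the induction hypothesis with $\lambda-s$.

\smallskip
If we are not in Case 1, then $E=\Z u_1$ with $u_1(\nu)\ne0$. We choose the sign
of $u_1$ so that
\[
j:=u_1(\nu)\ge1,\qquad\text{and put}\qquad b:=h(u_1).
\]
A positive multiple of $\nu$ lies in $\Delta$, so $b>0$. Proposition \ref{thin}
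gives $b\le4\kappa$. Thus $u=u_1$ proves (1), and only (2) remains. We shall use
the form
\[
u_0:=\lfloor\lambda/b\rfloor\,u_1,\qquad\text{which satisfies}\qquad
h(u_0)\le\lambda .
\]

\smallskip
\emph{Case 2: $b\le j$.}
Then $u_0(\nu)\ge b\lfloor\lambda/b\rfloor\ge\lambda-4\kappa$, and we are done.
This case contains the start of the induction. Indeed, if $n=1$, then Case 1 is
impossible, and $b\le1$ because the lattice point with $u_1=1$ is not in
$\Int\Delta$.

\smallskip
\emph{Case 3: $b>j$.}
Now $n\ge2$. Since $0<j<b$, the hyperplane $u_1=j$ meets $\Int\Delta$. The slice
\[
S:=\Delta\cap\{u_1=j\}
\]
therefore has dimension $n-1$ and has no lattice point in its relative interior.
We apply Proposition \ref{thin} to $S-\nu$ in the lattice $N\cap u_1^\perp$,
whose dual is $M/\Z u_1$. We obtain a sublattice of $M/\Z u_1$ of some rank
$k'\ge1$. Let $\hat E\subseteq M$ be its preimage. It has rank $k'+1$, and
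$E':=\hat E\cap\nu^\perp$ has rank $k'$.

The formula $\|e\|:=\max_S|e|$ defines a norm on $M_\R$, because $S$ spans
$N_\R$. Every class in $\hat E_\R/\hat E$ has a representative of width at most
$3k'\kappa^2$ on $S$. After adding an integral multiple of $u_1$, its absolute
value at some point of $S$ is at most $j/2\le2\kappa$. Its norm is then at most
$5k'\kappa^2$. By Lemma \ref{sign}, every class has a representative $e$ with
\begin{equation}\label{rep}
\|e\|\le\sigma:=10k'\kappa^2,\qquad e(\nu)\ge0 .
\end{equation}

Such a form may be very large on $\Delta$ if $b$ is close to $j$. We correct it
by a fixed multiple of $u_1$. Put
\[
c:=\Big\lceil\frac{\sigma(1+b/j)}{b-j}\Big\rceil,\qquad s:=10\kappa\sigma .
\]
From $1\le j<b\le4\kappa$ and $\sigma\ge10$ we get
\begin{equation}\label{cb}
c\,(b-j)\le\sigma(1+b)+b\le6\kappa\sigma .
\end{equation}
We claim that every $e$ as in \eqref{rep} satisfies
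\begin{equation}\label{key}
h(e+cu_1)\le cj+s,\qquad(e+cu_1)(\nu)\ge cj .
\end{equation}
The second inequality is clear. For the first, let $y\in\Delta$ and
$l:=u_1(y)$.

If $l\ge j$, then $\frac jl\,y\in S$, so $|e(y)|\le\sigma l/j\le4\kappa\sigma$.
By \eqref{cb},
\[
e(y)+cl\le4\kappa\sigma+cj+c(b-j)\le cj+s .
\]
If $l<j$, choose $q\in\Delta$ with $u_1(q)=b$. We have just seen that
$|e(q)|\le\sigma b/j$. The point
\[
y':=\frac{(b-j)\,y+(j-l)\,q}{b-l}
\]
lies in $S$. Hence
\begin{align*}
(b-j)\,e(y)&=(b-l)\,e(y')-(j-l)\,e(q)\\
&\le\sigma(b-j)+\sigma(1+b/j)(j-l).
\end{align*}
It follows that $e(y)\le\sigma+c(j-l)$, that is, $e(y)+cl\le cj+\sigma$. This
proves \eqref{key}.

Since $cu_1\in\hat E$, we conclude that
\[
T:=\{e\in\hat E_\R\mid h(e)\le cj+s,\ e(\nu)\ge cj\}
\]
satisfies $T+\hat E=\hat E_\R$.

Suppose first that $\lambda\ge cj+s$. We apply the induction hypothesis to the
section $\Delta'$ defined by $E'$, with $\lambda':=\lambda-cj-s$. Lemma
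\ref{ext} then gives $u\in M$ with $h(u)\le\lambda$ and
\[
u(\nu)\ge\lambda'-200(n-k')\kappa^3+cj=\lambda-s-200(n-k')\kappa^3 .
\]
This suffices, because $s=100k'\kappa^3$.

Finally, suppose that $\lambda<cj+s$. Then $u_0$ is already good enough. Indeed,
by \eqref{cb},
\[
\lambda-u_0(\nu)\le\lambda\,\frac{b-j}{b}+j\le c(b-j)+s+j
\le20\kappa\sigma=200k'\kappa^3 .\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements on toric Fano contractions}\label{sec3}

We use the standard toric dictionary \cite{CLS11}. Let $v_i$ be the primitive
ray generators of $\Sigma$ and $D_i$ the corresponding divisors. We take
$K_X=-\sum D_i$ and write $B=\sum b_iD_i$. Let $A:|\Sigma|\to\R_{\ge0}$ be the
function which is linear on each cone and satisfies $A(v_i)=1-b_i$. It is
convex, because $-(K_X+B)$ is nef over $Z$.

A primitive vector $\nu\in|\Sigma|\cap N$ defines a divisor over $X$ with log
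discrepancy $A(\nu)$. Its centre lies above $o$ if and only if
$\nu\in\Int|\Sigma|$. Consider the polyhedron
\[
P:=\{y\in M_\R\mid y(v_i)\ge-A(v_i)\ \ \forall i\}.
\]
It contains $0$ and has recession cone $|\Sigma|^\vee$. By convexity,
$\sup_{y\in P}(-y(x))$ equals $A(x)$ for $x\in|\Sigma|$ and is infinite
otherwise. For $m\ge1$ and $x\in|\Sigma|$ we put
\[
A_m(x):=\frac1m\max_{y\in mP\cap M}\big(-y(x)\big),
\qquad\text{so that}\qquad 0\le A_m\le A .
\]

\begin{prop}\label{Am}
Let $U$ be either $\Int|\Sigma|$ or $|\Sigma|$. Assume that $A\ge\eps>0$ at all
nonzero lattice points of $U$. Then every nonzero $\nu\in U\cap N$ satisfies
$A_m(\nu)\ge\eps-\beta_d/m$. If $m\ge\alpha_d/\eps$, then also
$A_m(\nu)\ge1/m$.
\end{prop}

\begin{proof}
Put $\Delta:=\{x\in|\Sigma|\mid A(x)\le\eps\}$. This polyhedron contains $0$ and
has no nonzero interior lattice point. If $u\in M$ and $h_\Delta(u)\le m\eps$,
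then $u\le mA$ on $|\Sigma|$. Hence $-u\in mP$ and $A_m(\nu)\ge u(\nu)/m$. It is
therefore enough to show that the conclusions of Theorem \ref{thC} hold for
$\Delta$ and $\nu$, and to take $\lambda=m\eps$.

Let $U=\Int|\Sigma|$. Small positive multiples of $\nu$ lie in $\Int\Delta$, so
Theorem \ref{thC} applies directly if $\Delta$ is bounded. Otherwise $\Delta$ is
the sum of a polytope and the nonzero rational cone $\tau:=\{A=0\}$. Let
$\varphi$ be the lattice projection along the span of $\tau$. Suppose that
$x\in\Int\Delta$ were mapped to a lattice point. Then $x+\tau\subseteq\Int\Delta$
would contain infinitely many points of $N$, which is impossible. So the
polytope $\varphi\Delta$ has no interior lattice point, and in particular
$\varphi(\nu)\ne0$. We apply Theorem \ref{thC} to $\varphi\Delta$ and
$\varphi(\nu)$, as we may in any rank at most $d$ by its proof, and pull the
resulting forms back to $N$.

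Now let $U=|\Sigma|$. All $A(v_i)$ are positive, so $P$ contains a Euclidean
ball of some radius $r>0$ about $0$. For each of the finitely many nonzero
$x\in N$ with $|x|<\eps/r$, choose $y\in P$ with $-y(x)\ge\eps$. Let $P'$ be the
convex hull of the ball and these points. Then
\[
\{x\in N_\R\mid-y(x)\le\eps\ \ \forall y\in P'\}
\]
is a convex body containing $\Delta$, and $0$ is its only interior lattice
point. We apply Theorem \ref{thC} to this body.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The set $mP\cap M$ is a finitely generated module over the monoid
$|\Sigma|^\vee\cap M$. Choose a finite generating set, and let $F$ be a general
linear combination of the corresponding monomials. The order of $F$ along the
toric valuation of $\nu\in|\Sigma|\cap N$ is $-mA_m(\nu)$. Define
\[
B^+:=\sum_iD_i+\frac1m\Div F .
\]
Then $m(K_X+B^+)=\Div F$, and $B^+\ge B$ because $A_m\le A$.

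Let $Y\to X$ be a toric resolution on whose cones $A_m$ is linear. Write
$D_Y=\sum_vD_v$ for its toric boundary, where $v$ runs over the primitive ray
generators. On $Y$ we have
\[
\Div F=H-m\sum_vA_m(v)D_v ,
\]
where $H$ is a general member of a linear system without base points, possibly
$H=0$. By Bertini's theorem, $H$ is smooth and $D_Y+H$ has simple normal
crossings. The pull-back of $K_X+B^+$ is
\[
K_Y+D_Y+\frac1mH-\sum_vA_m(v)D_v .
\]

Let $G$ be any prime divisor over $X$, and put
$\nu:=\sum_v\ord_G(D_v)\,v\in|\Sigma|\cap N$. This vector records the orders of
the monomials along $G$. So the centre of $G$ lies above $o$ if and only if
$\nu\in\Int|\Sigma|$. The vectors $v$ with $\ord_G(D_v)>0$ lie in one cone, on
which $A_m$ is linear. Writing $a$ for log discrepancies, we obtain
\[
a(G;X,B^+)=a\Big(G;Y,D_Y+\frac1mH\Big)+A_m(\nu)\ \ge\ A_m(\nu)\ \ge\ 0 .
\]
Thus $B^+$ is an $m$-complement. If $\nu\ne0$, then Proposition \ref{Am} gives
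the required bounds, with $U=\Int|\Sigma|$ for (1) and $U=|\Sigma|$ for (2).

Divisors with $\nu=0$ matter only in (2), and in (1) when $Z$ is a point. In
both situations $\eps\le1$, since a noninvariant prime divisor on $X$ has log
discrepancy $1$ for $(X,B)$. The centre of $G$ meets the torus, where $B^+$ is
$\frac1m$ times a smooth divisor. Hence $a(G;X,B^+)\ge1-1/m$. This number is at
least $\eps-\beta_d/m$. It is at least $1/m$ when $m\ge\alpha_d/\eps\ge2$.
\end{proof}

\begin{ex}
The simplex $\Delta=\conv(e_1,e_2,e_3,-5e_1-6e_2-8e_3)$ defines the weighted
projective space ${\mathbb P}(1,5,6,8)$. It is one of the $9{,}089$ polytopes
with $m(\Delta)>1$; see \cite[Section 3]{BS18}. The four lattice points in the
relation
\[
(-2,-2,-2)+3\,(6,-2,-2)+8\,(-2,-2,3)+8\,(0,3,-2)=0
\]
belong to $2\Delta^*$ and span $M_\R$. Hence $m(\Delta)=2$, and the proof above
produces a klt $2$-complement.
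\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds and canonical Fano polytopes}\label{sec4}

Let $\Delta$ be a lattice polytope with primitive vertices and
$0\in\Int\Delta$, and let $X_\Delta$ be the associated toric Fano variety. Every
$m$-complement of $X_\Delta$ has the form
\begin{equation}\label{form}
B^+=\sum_iD_i+\frac1m\Div F ,
\end{equation}
where $F\ne0$ is a Laurent polynomial with exponents in $m\Delta^*\cap M$. The
divisor of a primitive vector $\nu$ has log discrepancy $-\ord_\nu(F)/m$ for
$(X_\Delta,B^+)$.

The first lower bound is an averaging argument in the manner of Minkowski and
Hlawka.

\begin{proof}[Proof of Theorem \ref{thD}(1)]
Let $\Delta\subseteq\R^d$ be the simplex with vertices $v_i=e_i$ for
$1\le i\le d$ and $v_0=-\sum e_i$. Put
\[
m:=\lfloor d/(8\eps)\rfloor,\qquad Q:={\rm e}^{d+1}(m+1)^d ,
\]
and choose a prime $p$ with $4Q<p\le8Q$. For a uniformly random $g\in\F_p^d$,
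consider the dual lattices
\[
N:=\Z^d+\Z\,\frac gp,\qquad M=\{u\in\Z^d\mid u(g)=0\text{ in }\F_p\}.
\]

The number of points of $m\Delta^*\cap\Z^d$ is
\[
\binom{m(d+1)+d}{d}\le\frac{(m+1)^d(d+1)^d}{d!}\le Q .
\]
Their coordinates have absolute value at most $md<p$. So each nonzero one lies
in $M$ with probability $1/p$. Hence $m\Delta^*\cap M=\{0\}$ with probability at
least $3/4$.

Next, $\Delta$ is a union of $d+1$ unimodular simplices with vertex $0$. Thus
$p\eps\Delta$ contains at most $(d+1)(p\eps+d)^d/d!$ points of $\Z^d$. Every
nonzero multiple of $g$ is uniformly distributed. Consider the event that one of
these multiples is congruent to a point of $p\eps\Delta$, or to a multiple of
some $v_i$. Its probability is at most
\[
\frac{(d+1)\,p\,(\eps+d/p)^d}{d!}+(d+1)\,p^{2-d}.
\]
We have $(m+1)(\eps+d/p)\le d/8+2$ and $d!\ge(d/{\rm e})^d$. So the first term
is at most
\[
8{\rm e}\,(d+1)\Big(\frac{{\rm e}^2}{8}+\frac{2{\rm e}^2}{d}\Big)^d .
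\]
Since ${\rm e}^2<8$, both terms tend to zero as $d\to\infty$, uniformly in
$\eps$.

For $d\ge d_0$ we can therefore choose $g$ such that all $v_i$ are primitive in
$N$ and
\[
\eps\Delta\cap N\subseteq\{0,v_0,\dots,v_d\},\qquad m\Delta^*\cap M=\{0\}.
\]
By the first relation, $X_\Delta$ is $\eps$-lc, and it is terminal if $\eps=1$.
By the second relation and \eqref{form}, its only complement of index at most
$m$ is the toric boundary, which is not klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\Delta$ be canonical Fano and $m\ge\alpha_d$. By Theorem \ref{thC}(1),
every nonzero $\nu\in N$ takes a negative value at some point of
$m\Delta^*\cap M$. Since $[m\Delta^*]$ is a lattice polytope, it contains $0$ in
its interior. For the lower bound, take the simplex just constructed with
$\eps=1$.
\end{proof}

The second lower bound uses the Sylvester sequence, which was brought into this
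subject by Zaks, Perles and Wills \cite{ZPW82}. It is defined by $s_1:=2$ and
$s_{i+1}:=s_1\cdots s_i+1$.

\begin{proof}[Proof of Theorem \ref{thD}(2)]
Put $k:=d-2$ and $t:=s_1\cdots s_k$. Then $t\ge2^{2^{d-3}}$ and
$\sum_{i=1}^k1/s_i=1-1/t$. Let $\Theta\subseteq\R^k$ be the simplex with
vertices
\[
q_0:=-(1,\dots,1),\qquad q_i:=q_0+s_ie_i\quad(1\le i\le k).
\]
An interior lattice point $x$ of $\Theta$ satisfies $x_i\ge0$ and
$\sum x_i/s_i<1/t$, so it is $0$. The barycentric coordinates of $0$ are
$(1/t,1/s_1,\dots,1/s_k)$.

Consider the quadrilateral
\[
C:=\conv\big((-1,-1),\,(1,-1),\,(1,1+\tfrac1t),\,(-1,1-\tfrac1t)\big).
\]
Its only interior lattice point is $0$, and $tC$ is a lattice polygon. Define
the lattice polytope
\[
\Delta:=\conv\big((\{q_0\}\times tC)\cup\{(q_i,0)\mid1\le i\le k\}\big)
\subseteq\R^k\times\R^2 .
\]
It projects onto $\Theta$, and its fibre above $0$ is $C$. Hence $\Delta$ is
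canonical Fano. The vector $\nu:=(0,(0,1))$ is the midpoint of the upper edge of
$\{0\}\times C$. So it defines an exceptional divisor over $X_\Delta$ with log
discrepancy $1$.

Let $B^+$ be an $m$-complement such that $(X_\Delta,B^+)$ is canonical. By
\eqref{form}, some $u\in m\Delta^*\cap M$ satisfies $u(\nu)\le-m$. Since
$u\ge-m$ on $\Delta$, the form $u$ equals $-m$ on the whole upper edge of
$\{0\}\times C$. Its last two coordinates are therefore $(m/t,-m)$. These are
integers, so $t$ divides $m$.
\end{proof}

\end{document}
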